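\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Photoacoustic Tomography in a Reflecting Cavity\\ with the Shortest Measurement Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunyansky, Holman and Cox proposed an iterative algorithm that recovers the
initial pressure in a reflecting unit square ($d=2$) or cube ($d=3$) from
measurements on $d$ adjacent faces. They proved that it converges if the
measurement time $T$ is large enough. We show that the exact threshold is
$\sqrt d$. With a cosine window the iterations converge at the rate $d/T^2$ for
every $T>\sqrt d$, and no window yields a contraction for $T\le\sqrt d$. We then
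dispense with both the iterations and the strict inequality. For any rectangular
cavity we give an explicit inversion formula that is exact as soon as $T$ equals
the diameter. For $d=2,3$ it amplifies noise in $L^2$ by a factor of at most
$2d^{1/4}$. In every dimension, stable reconstruction is possible if and only if
$T$ is at least the diameter. If the whole boundary is observed, the formula
holds in an arbitrary cavity with $T$ equal to half the diameter.
\end{abstract}

\section*{Introduction}

In photoacoustic tomography a short pulse of light creates an excess pressure in
the tissue, and one recovers this pressure from the sound it emits. If the
detector arrays are acoustically hard and enclose the object, the sound stays
trapped between them. Reconstruction methods that rely on the decay of the wave
then fail. Real signals nevertheless deteriorate with time, so it is important
to know how short the recording can be.

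Kunyansky, Holman and Cox \cite{KHC} studied the unit square and the unit cube,
with unit speed of sound and with data on $d$ adjacent faces. Their algorithm
multiplies the data by a window function, extracts approximate Fourier
coefficients of the image, and corrects them iteratively. Their main theorem
gives uniform convergence of the coefficients if $T$ exceeds approximately
$1.74\sqrt B$ in 2D and $2.09\sqrt B$ in 3D. Here $B\ge1$ measures the decay of
the Fourier transform of the normalized window. For no window does this cover
the value $T=2$ used in their three-face simulations.

Later work addressed general cavities. The gradual time reversal of Holman and
Kunyansky \cite{HK} becomes exact, under certain conditions, as $T\to\infty$.
Acosta and Montalto \cite{AM} connected the problem with boundary observability.
Stefanov and Yang \cite{SY} obtained a convergent Neumann series for a smooth,
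strictly convex, fully observed cavity, when $T$ is strictly greater than half
the length of the longest geodesic. Nguyen and Kunyansky \cite{NK} and Chervova
and Oksanen \cite{CO} obtained Neumann series for partial data in smooth
cavities under the geometric control condition of \cite{BLR}. These methods
allow a variable speed of sound, but they are iterative and their contraction
constants are not explicit. The explicit formulas of Moon and Seo \cite{MS}, for
Dirichlet and Robin walls, require either infinite time or the state of the wave
inside the cavity at the final time.

For a rectangular cavity, control theory suggests that the critical time is the
diameter $D$. The multiplier method \cite{Kom} gives observability for $T>D$,
with a constant that blows up as $T\to D$. Mehrenberger \cite{Meh} gave a Fourier
series proof of observability in a box, based on Ingham's method \cite{Ing}; it
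does not reach the optimal time.

Here we determine the shortest time, both for the algorithm of \cite{KHC} and
for the inverse problem itself. In Section~\ref{S:iter} we prove that the
algorithm converges geometrically for every $T>\sqrt d$, and that this range
cannot be enlarged (Theorems~\ref{T:conv} and~\ref{T:noconv}). In
Section~\ref{S:exact} we derive a non-iterative formula that is exact already
for $T=D$ (Theorem~\ref{T:formula}), and we bound its sensitivity to noise
(Theorem~\ref{T:noise}). We also prove that Lipschitz stability holds precisely
when $T\ge D$, in all dimensions, together with the corresponding statement for
fully observed convex polytopes (Theorem~\ref{T:sharp}). Stability at the
critical time is not automatic: it fails in a disk. Section~\ref{S:num} outlines
a fast implementation.

Several of our tools come from earlier work. The cosine window is Ingham's.
Probing a bounded acoustic domain with free waves appears in \cite{ABJK}. In
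free space, Radon projections of the initial pressure were obtained from
boundary data in \cite{Kun,DK}. Closest to our formula is the free-space
approach of Eller and Kunyansky, as developed by Kuchment and Kunyansky
\cite{KK}. It expresses projections through boundary integrals of the Cauchy
data along plane waves, and it assembles them from two halves. In that setting
the normal derivative of the pressure must be found by solving an exterior
problem. On a hard wall it is zero, and this is what makes our formula explicit.

\section{Formulation of the problem}

\subsection{Measurements on the whole boundary}

Let $Q\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with exterior normal
$\nu$. For $f\in H^1(Q)$, the pressure $u\in C(\R;H^1(Q))\cap C^1(\R;L^2(Q))$ is
the weak solution of
\begin{equation}
u_{tt}=\Delta u\ \text{ in }Q,\qquad \partial_\nu u=0\ \text{ on }\partial Q,
\qquad u|_{t=0}=f,\quad u_t|_{t=0}=0. \label{E:wave}
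\end{equation}
The data $g$ are the values of $u$ on $(0,T)\times\partial Q$. We write $\|f\|$
and $\|g\|$ for the $L^2$ norms over the cavity and over the measured part of
the space-time boundary. We also set
\[
T_*=\tfrac12\diam Q .
\]

\subsection{Measurements on adjacent faces of a rectangular cavity}
\label{S:unfold}

Our main interest is problem (\ref{E:wave}) in the box
$\Omega=\prod_{j=1}^d(0,L_j)$, with $g$ known only on the union $\Gamma$ of the
faces $\Gamma_j=\{x_j=0\}$. Let $D=(L_1^2+\dots+L_d^2)^{1/2}$ be the diameter of
$\Omega$.

This problem reduces to the previous one. Extend $u$ evenly across the walls
$x_j=L_j$. The extension solves (\ref{E:wave}) in the doubled box
$Q=\prod_j(0,2L_j)$, and its values on all of $\partial Q$ are reflections of
the measured ones. For the doubled box $T_*=D$, and both $\|f\|^2$ and $\|g\|^2$
are multiplied by $2^d$.

\section{The threshold for the iterative algorithm}\label{S:iter}

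In this section $\Omega=(0,1)^d$ and $d=2$ or $3$.

\subsection{The iterations}

Write $f=\sum_{k\in\Z^d}c_ke^{i\pi k\cdot x}$, where $c_k$ is even in each index.
It suffices to consider $k$ with nonnegative entries. The cosine coefficient
$f_k$ used in \cite{KHC} equals $c_k$ multiplied by $2$ for each nonzero entry of
$k$.

Given $k$, choose $j$ so that $l=k_j$ is a largest entry. Let $k'$ consist of the
other entries, and let $c_{k',m}$ be the coefficient obtained by replacing $k_j$
with $m$. Put
\[
\kappa=|k'|,\qquad \mu_s=\sqrt{\kappa^2+s^2}.
\]
The function $\mu_s$ is convex, and it increases for $s\ge0$. The Fourier
coefficient with index $k'$ of the data on $\Gamma_j$ is the even function
$g_{j,k'}(t)=\sum_{m\in\Z}c_{k',m}\cos(\pi\mu_mt)$.

By a \emph{window} we mean an even continuous function $\eta$, supported in
$[-1,1]$, with $\int\eta\neq0$ and such that for some $B$
\begin{equation}
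K(y):=\frac{\int\eta(t)\cos(\pi yt)\,dt}{\int\eta(t)\,dt}
\qquad\text{satisfies}\qquad |K(y)|\le\frac{B}{1+\pi^2y^2}. \label{E:window}
\end{equation}
The initial approximation of \cite{KHC} is
\begin{align}
c^{(0)}_k&=\frac1{T\int\eta}\int_{-T}^T\eta(t/T)\,g_{j,k'}(t)\cos(\pi\mu_lt)\,dt\notag\\
&=\frac12\sum_{m\in\Z}\big[K(T(\mu_l-\mu_m))+K(T(\mu_l+\mu_m))\big]c_{k',m}
=:c_k+(\A c)_k . \label{E:A}
\end{align}
It is refined by the rule $c^{(r)}=c^{(0)}-\A c^{(r-1)}$, so that
\begin{equation}
c^{(r)}-c=-(-\A)^{r+1}c. \label{E:error}
\end{equation}
For $m\ge0$ both $\mu_l$ and $\mu_m$ are at most $\sqrt d\max(l,m)$. Hence, as in
\cite{KHC},
\begin{equation}
|\mu_l-\mu_m|=\frac{|l-m|(l+m)}{\mu_l+\mu_m}\ge\frac{|l-m|}{2\sqrt d}
\qquad(m\neq l), \label{E:gap}
\end{equation}
and $\A$ is bounded on the space $\ell^\infty$ of bounded even sequences.

Until Section~\ref{S:noconv} we use the window $\eta(t)=\cos(\pi t/2)$,
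$|t|\le1$. For it $K(y)=\cos(\pi y)/(1-4y^2)$, and we only need the bound
\begin{equation}
|K(y)|\le\frac1{4y^2-1},\qquad |y|>\frac12. \label{E:major}
\end{equation}

\subsection{Summation of the off-diagonal terms}

Instead of estimating the gaps one at a time, we sum the majorant
(\ref{E:major}) exactly. Let $l\ge1$. Denote by $\sum'$ the sum over the nodes
$\zeta=\mu_m$ and $\zeta=-\mu_m$, $m\in\Z$, each taken with weight $1/2$, with the
two nodes $\zeta=\mu_{\pm l}$ omitted. Then
$(\A c)_k=\sum'K(T(\mu_l-\zeta))\,c_{k',m}$. Define
\[
S_k(T)={\sum}'\frac1{4T^2(\mu_l-\zeta)^2-1},\qquad a=\frac1{2T}.
\]
Suppose that $a<\mu_l-\mu_{l-1}$. By convexity all nodes in $\sum'$ are farther
than $a$ from $\mu_l$, so all terms are positive. For $z>\kappa$ and
$y=\sqrt{z^2-\kappa^2}\notin\Z$,
\[
H(z):=\frac12\sum_{m\in\Z}\Big(\frac1{z-\mu_m}+\frac1{z+\mu_m}\Big)
=\sum_{m\in\Z}\frac z{y^2-m^2}=\frac{\pi z}{y}\cot\pi y .
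\]
Now $(4T^2x^2-1)^{-1}=\frac a2\big(\frac1{x-a}-\frac1{x+a}\big)$, and the omitted
nodes would contribute $-1$ to the sum. Therefore
$S_k(T)-1=\frac a2\big(H(\mu_l-a)-H(\mu_l+a)\big)$. With $z_\pm=\mu_l\pm a$ and
$y_\pm=\sqrt{z_\pm^2-\kappa^2}$, this reads
\begin{equation}
S_k(T)=1-\frac{\pi a}2\Big[\frac{z_+}{y_+}\cot\pi(y_+-l)
+\frac{z_-}{y_-}\cot\pi(l-y_-)\Big]. \label{E:S}
\end{equation}
Put
\[
\tau_k=\frac1{2(\mu_l-\mu_{l-1/2})}.
\]
For $T=\tau_k$ we have $y_-=l-1/2$ and, by convexity, $l<y_+\le l+1/2$. Both
cotangents are then nonnegative, so $S_k(\tau_k)\le1$. Moreover,
\begin{equation}
\frac1{4T^2x^2-1}\le\frac{\tau^2}{T^2}\cdot\frac1{4\tau^2x^2-1}
\qquad\text{if } T\ge\tau\text{ and }2\tau|x|>1. \label{E:scale}
\end{equation}
We have obtained the following

\begin{lemma}\label{L:row}
If $l\ge1$ and $T\ge\tau_k$, then all terms of $S_k(T)$ are positive and
$S_k(T)\le\tau_k^2/T^2$.
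\end{lemma}

\subsection{Convergence analysis}

The lemma will handle all rows of $\A$ except $k=0$ and the \emph{diagonal} rows
$k=(n,\dots,n)$, $n\ge1$. To include the latter we use the equivalent norm
$\|c\|_w=\sup_k|c_k|/w(k)$. Here $w(k)=1$, except that $w(k)=w_n$ when
$|k_1|=\dots=|k_d|=n\ge1$, with
\[
w_1=1+0.9(d-1),\qquad w_n=1+\frac1{2n}\quad(n\ge2).
\]
Set $a=1/(2\sqrt d)$, $S_k=S_k(\sqrt d)$ and
$X(\zeta)=(4d(\mu_l-\zeta)^2-1)^{-1}$. We claim that for every $k\ne0$ all the
terms $X(\zeta)$ in $S_k$ are positive and
\begin{equation}
{\sum}'X(\zeta)\,w(k',m)\le w(k). \label{E:claim}
\end{equation}

\emph{Rows that are not diagonal.} Some entry of $k$ is at most $l-1$. Since
$d\le3$, this gives
\[
\mu_l^2\le dl^2-2l+1\le dl^2-\frac{(d-1)l}2\le d\Big(l-\frac14+a^2\Big)^2 .
\]
Thus $2a\mu_l\le l-1/4+a^2$, which means $(\mu_l-a)^2\ge\mu_{l-1/2}^2$. Hence
$\tau_k\le\sqrt d$, and $S_k\le\tau_k^2/d\le1$ by Lemma~\ref{L:row}. This proves
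(\ref{E:claim}) unless $k'=(n,\dots,n)$ with $1\le n<l$. In that case we must
also show that
\begin{equation}
(w_n-1)\big(X(\mu_n)+X(-\mu_n)\big)\le1-S_k. \label{E:extra}
\end{equation}
By convexity $\tau_k\le\mu_{l-1/2}/(l-1/2)$, so
$\tau_k^2\le1+(d-1)n^2/(n+1/2)^2$ and
\[
1-S_k\ge\frac{d-1}d\cdot\frac{n+1/4}{(n+1/2)^2}.
\]
Let $n\ge2$. Then the right side is at least $1/(2n+2)\ge1/(3n)$. Convexity also
gives $\mu_l-\mu_n\ge1/\sqrt d$, so $X(\pm\mu_n)\le1/3$, and (\ref{E:extra})
follows.

Let $n=1$. The sum $X(\mu_1)+X(-\mu_1)$ is largest for $l=2$, where
$\mu_2=\sqrt{d+3}$ and $\mu_1=\sqrt d$. There it is less than $0.24$ for $d=2$
and less than $0.2$ for $d=3$. Now (\ref{E:extra}) follows from
$0.9\cdot0.24<5/18$ and $1.8\cdot0.2<10/27$.

\emph{Diagonal rows.} Here $l=n$, $az_\pm=n/2\pm a^2$ and $y_\pm^2=n^2\pm n+a^2$.
Since $y_->n-1$, we have $a<\mu_n-\mu_{n-1}$, so the terms are positive and
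(\ref{E:S}) applies. Since $n<y_+<n+1/2$, the first cotangent in (\ref{E:S}) is
positive. Dropping it, we obtain
\[
S_k-1\le\frac\pi2\cdot\frac{n/2-a^2}{y_-}\,\tan\pi\varepsilon,\qquad
\varepsilon=n-\frac12-y_-=\frac{1/4-a^2}{n-1/2+y_-}.
\]
For $n=1$ this bound equals $\frac\pi{2a}(\frac12-a^2)\cot\pi a$, which is less
than $0.83$ for $d=2$ and less than $1.78$ for $d=3$. For $n\ge2$ we have
$y_-\ge n/\sqrt2$ and $1/4-a^2\le1/6$, so $\varepsilon\le1/(8n)$. Then
$\tan\pi\varepsilon\le\frac2n\tan\frac\pi{16}<0.4/n$, and $S_k-1<0.45/n$.

The only node in $\sum'$ at which $w\ne1$ is $\zeta=-\mu_n$. So (\ref{E:claim})
takes the form
\[
S_k-1+\frac{w_n-1}{16d^2n^2-1}\le w_n-1 .
\]
This holds because $0.83+0.9/63<0.9$, $\ 1.78+1.8/143<1.8$ and
$0.45+0.5/255<0.5$. The claim is proved.

Now let $T\ge\sqrt d$. By (\ref{E:major}), (\ref{E:scale}) and (\ref{E:claim}),
$|(\A c)_k|\le(d/T^2)\,w(k)\|c\|_w$ for $k\ne0$. For the remaining row,
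\[
|(\A c)_0|\le\|c\|_w\sum_{m\ne0}|K(Tm)|
\le\frac{\|c\|_w}{T^2}\sum_{m\neq0}\frac1{4m^2-1}=\frac{\|c\|_w}{T^2}.
\]
Since $1\le w\le3$, equation (\ref{E:error}) yields

\begin{theorem}\label{T:conv}
Let $d=2$ or $3$, $\eta(t)=\cos(\pi t/2)$ and $T\ge\sqrt d$. Then
$\|\A\|_w\le d/T^2$. In particular, the iterations of \cite{KHC} converge for
every $T>\sqrt d$, and
\[
\sup_k|f^{(r)}_k-f_k|\le3\cdot2^d\Big(\frac d{T^2}\Big)^{r+1}\sup_k|f_k| .
\]
\end{theorem}

If an infinitely smooth window is preferred, convolve $\eta(t/(1-\delta))$ with
an even nonnegative mollifier supported in $(-\delta,\delta)$. The new kernel is
bounded in modulus by $|K((1-\delta)y)|$. The theorem therefore holds for this
window with $(1-\delta)T$ in place of $T$.

\subsection{What happens if $T\le\sqrt d$?}\label{S:noconv}

Let $\eta$ be any window and let $\tau=T/\sqrt d\le1$. Since $\eta(t)=0$ for
$|t|\ge1$, the Poisson summation formula gives
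\begin{equation}
\sum_{n\in\Z}(-1)^nK(\tau n)=\frac2{\tau\int\eta}\sum_{n\text{ odd}}\eta(n/\tau)=0 .
\label{E:poisson}
\end{equation}
Take a Lipschitz function $b$ supported in $[-1,1]^d$ with $b(0)=\max|b|=1$. For
large $N$ and $k$ with nonnegative entries put
\[
b_k=b\Big(\frac{k-(N,\dots,N)}{\sqrt N}\Big),\qquad c_k=(-1)^{k_1+\dots+k_d}\,b_k ,
\]
and extend $c$ evenly. Then $\|c\|_\infty=1$. We estimate the sum (\ref{E:A})
uniformly in $k$ as $N\to\infty$.

The terms containing $\mu_l+\mu_m$ contribute $O(1/N)$. By (\ref{E:window}) and
(\ref{E:gap}), $K(T(\mu_l-\mu_m))=O\big((1+|l-m|^2)^{-1}\big)$. Also
$|b_{k',m}-b_k|\le C\min(1,|l-m|/\sqrt N)$ for $m\ge0$. Hence
\[
c_k+(\A c)_k=c_k\sum_{n>-l}(-1)^nK(T(\mu_l-\mu_{l+n}))+o(1).
\]
If $c_k\ne0$, all entries of $k$ equal $N+O(\sqrt N)$. For each $n$ we then have
$\mu_{l+n}-\mu_l\to n/\sqrt d$, uniformly in such $k$. Dominated convergence and
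(\ref{E:poisson}) show that $\|c+\A c\|_\infty\to0$. This proves

\begin{theorem}\label{T:noconv}
If $T\le\sqrt d$, then for every window $-1$ belongs to the spectrum of $\A$ on
$\ell^\infty$. Thus $\A$ is not a contraction in any equivalent norm, and its
Neumann series does not converge in the operator norm.
\end{theorem}

\section{Derivation of an exact reconstruction formula}\label{S:exact}

The failure of the iterations at $T=\sqrt d$ is a property of the algorithm and
not of the data, as we now show. We start with an arbitrary bounded Lipschitz
cavity $Q\subset\R^d$ observed on its whole boundary.

\subsection{Radon projections from the boundary data}

Extend functions on $Q$ by zero. For a unit vector $\theta$, let
$\Rad f(p,\theta)$ be the integral of $f$ over the plane $x\cdot\theta=p$. A hat
denotes the Fourier transform in $p$,
$\hat\varphi(\lambda)=\int\varphi(p)e^{-i\lambda p}dp$. Put
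\[
h(\theta)=\sup_{x\in Q}x\cdot\theta,\qquad
p_0(\theta)=\frac{h(\theta)-h(-\theta)}2,\qquad
\rho(\theta)=\frac{h(\theta)+h(-\theta)}2 .
\]
Thus $Q$ lies in the slab $|x\cdot\theta-p_0|<\rho$, and $\max\rho=T_*$. Extend $g$
by zero to $t\notin(0,T)$ and define
\begin{equation}
G(p,\theta)=\int_{\partial Q}(\theta\cdot\nu(x))\,g(x\cdot\theta-p,\,x)\,dS(x).
\label{E:G}
\end{equation}
For each $\theta$ this is a compactly supported $L^2$ function of $p$, and
\begin{equation}
\hat G(\lambda,\theta)=\int_0^T\!\!\int_{\partial Q}(\theta\cdot\nu)\,g(t,x)\,
e^{-i\lambda(x\cdot\theta-t)}\,dS\,dt. \label{E:Ghat}
\end{equation}

Introduce the velocity $q(t)=-\int_0^t\nabla u\,ds$. The weak form of
(\ref{E:wave}) states that $\int_Qu_t\psi=\int_Qq\cdot\nabla\psi$ for all
$\psi\in H^1(Q)$. Taking $\psi=\bar u$, we find that
\begin{equation}
\|u(t)\|^2+\|q(t)\|^2=\|f\|^2. \label{E:energy}
\end{equation}
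Next take $\psi=e^{-i\lambda(x\cdot\theta-t)}$, for which $\psi_t=i\lambda\psi$ and
$\nabla\psi=-i\lambda\theta\psi$. By the divergence theorem,
\begin{align*}
\frac d{dt}\int_Q(u+\theta\cdot q)\psi\,dx
&=\int_Q\big[i\lambda(u+\theta\cdot q)\psi+q\cdot\nabla\psi
-(\theta\cdot\nabla u)\psi\big]dx\\
&=-\int_Q\theta\cdot\nabla(u\psi)\,dx=-\int_{\partial Q}(\theta\cdot\nu)\,u\psi\,dS .
\end{align*}
Integrate over $0<t<T$, use $q(0)=0$ and (\ref{E:Ghat}), and invert the Fourier
transform in $\lambda$. The result is
\begin{equation}
\Rad f=G+E,\qquad
E(p,\theta)=\Rad\big[u(T)+\theta\cdot q(T)\big](p+T,\theta). \label{E:main}
\end{equation}

The unknown term $E$ is not small, but it vanishes for $p>h(\theta)-T$. If
$T\ge T_*$, this includes all $p>p_0(\theta)$. The other half of the projection is
found from the identities $\Rad f(p,\theta)=\Rad f(-p,-\theta)$ and
$p_0(-\theta)=-p_0(\theta)$. We arrive at

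\begin{theorem}\label{T:formula}
Let $Q\subset\R^d$ be a bounded Lipschitz domain, $f\in H^1(Q)$ and
$T\ge\frac12\diam Q$. Then for every $\theta$ and almost every $p$,
\begin{equation}
\Rad f(p,\theta)=
\begin{cases}
G(p,\theta),& p>p_0(\theta),\\
G(-p,-\theta),& p<p_0(\theta).
\end{cases} \label{E:formula}
\end{equation}
By Section~\ref{S:unfold}, this formula also recovers the initial pressure in a
rectangular cavity from the data on $d$ adjacent faces whenever $T\ge D$.
\end{theorem}

\subsection{Sensitivity to noise}

For functions $\varphi(p)$ and $\Phi(p,\theta)$ define
\[
|\varphi|_*^2=\frac1{2\pi}\int_\R|\lambda|^{d-1}|\hat\varphi(\lambda)|^2d\lambda,
\qquad
\|\Phi\|_*^2=\frac1{2(2\pi)^{d-1}}\int_{S^{d-1}}|\Phi(\cdot,\theta)|_*^2\,d\theta .
\]
If $\Phi(-p,-\theta)=\Phi(p,\theta)$ and $\|\Phi\|_*<\infty$, let $\Rad^{-1}\Phi$ be
the function on $\R^d$ whose Fourier transform at $\lambda\theta$ is
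$\hat\Phi(\lambda,\theta)$. The projection-slice and Plancherel theorems give
$\Rad^{-1}\Rad f=f$, $\|\Rad f\|_*=\|f\|$ and
$\|\Rad^{-1}\Phi\|_{L^2(\R^d)}=\|\Phi\|_*$.

Let $Q$ be a convex polytope with faces $F$ and normals $\nu_F$. Let $g$ be any
$L^2$ function, not necessarily the trace of a wave. Use coordinates $x'$ in the
plane of $F$, and denote by $\theta'$ the projection of $\theta$ onto that plane.
Put $\gamma_F(\omega,\xi)=\int_0^T\!\int_Fg\,e^{i\omega t-i\xi\cdot x'}dx'dt$. The
contribution of $F$ to (\ref{E:Ghat}) has modulus
$|\theta\cdot\nu_F|\,|\gamma_F(\lambda,\lambda\theta')|$. By the Cauchy--Schwarz
inequality,
\[
|\hat G(\lambda,\theta)|^2\le M\sum_F|\theta\cdot\nu_F|\,
|\gamma_F(\lambda,\lambda\theta')|^2,\qquad
M=\max_\theta\sum_F|\theta\cdot\nu_F| .
\]
On each of the hemispheres $\pm\theta\cdot\nu_F>0$, the map
$(\lambda,\theta)\mapsto(\lambda,\lambda\theta')$ is one-to-one for $\lambda\ne0$,
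with Jacobian $|\lambda|^{d-1}|\theta\cdot\nu_F|$. Consequently
\[
\iint|\lambda|^{d-1}|\theta\cdot\nu_F|\,|\gamma_F(\lambda,\lambda\theta')|^2
\,d\lambda\,d\theta\le2\iint|\gamma_F|^2d\omega\,d\xi
=2(2\pi)^d\|g\|^2_{L^2((0,T)\times F)} .
\]
Summing over the faces, we obtain

\begin{lemma}\label{L:G}
For a convex polytope and any $g\in L^2$ one has $\|G\|_*^2\le M\|g\|^2$. For a
box, $M=2\sqrt d$.
\end{lemma}

Return to the rectangular cavity $\Omega$, and move the origin to the corner
$(L_1,\dots,L_d)$, which is the center of the doubled box $Q$. Given any
$g\in L^2((0,T)\times\Gamma)$, extend it to $\partial Q$ by reflections. Then
$p_0=0$, and $G$ is even in each component of $\theta$. The right side of
(\ref{E:formula}) becomes $G(|p|,\theta)$, so we define the reconstruction
operator by
\begin{equation}
\mathcal Lg=\Rad^{-1}\big[G(|p|,\theta)\big]\Big|_\Omega . \label{E:L}
\end{equation}

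For $d=2$ and $d=3$, replacing $\varphi(p)$ by $\varphi(|p|)$ at most doubles
$|\varphi|_*^2$. For $d=3$ this is clear, because $|\varphi|_*^2=\int|\varphi'|^2$.
For $d=2$, $|\varphi|_*^2$ is the least Dirichlet integral of an extension
$V(p,y)$ of $\varphi$ to the half-plane $y>0$. The function $V(|p|,y)$ extends
$\varphi(|p|)$, and its Dirichlet integral is at most twice that of $V$.

The function $\Rad^{-1}[G(|p|,\theta)]$ is even in each variable, so at most the
fraction $2^{-d}$ of its squared norm lies in $\Omega$. By Lemma~\ref{L:G},
$\|\mathcal Lg\|^2\le2^{-d}\cdot2\cdot2\sqrt d\cdot2^d\|g\|^2$, where $\|g\|$ is
taken over $(0,T)\times\Gamma$. This proves

\begin{theorem}\label{T:noise}
Let $\Omega$ be a rectangular cavity, $d=2$ or $3$, and $T\ge D$. If $g$ are the
data of $f\in H^1(\Omega)$ on $d$ adjacent faces, then $\mathcal Lg=f$. For
arbitrary $\tilde g\in L^2((0,T)\times\Gamma)$,
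\[
\|\mathcal L\tilde g-f\|\le2d^{1/4}\,\|\tilde g-g\| .
\]
\end{theorem}

The constant is less than $2.64$, whatever the side lengths and the value of
$T\ge D$.

\subsection{Stability at the critical time in any dimension}\label{S:critical}

Let $Q$ be a convex polytope and $T\ge T_*$. We show that $\|f\|\le C\|g\|$.
Discarding later data, we may assume $T=T_*$. For fixed $\theta$ put
\[
G_\pm(p)=G(\pm p,\pm\theta),\qquad E_\pm(p)=E(\pm p,\pm\theta),\qquad
\sigma(\theta)=T_*-\rho(\theta)\ge0 .
\]
By (\ref{E:main}),
\begin{equation}
\Rad f(\cdot,\theta)=G_++E_+=G_-+E_-. \label{E:two}
\end{equation}
Here $E_+$ is supported in $p\le p_0-\sigma$, and $E_-$ in $p\ge p_0+\sigma$. By
Lemma~\ref{L:G}, all these functions belong to $H^{(d-1)/2}(\R)$ for almost every
$\theta$.

If $d$ is odd, $|\varphi|_*$ is the $L^2$ norm of the derivative of order
$(d-1)/2$. Then (\ref{E:formula}) gives
$|\Rad f(\cdot,\theta)|_*^2\le|G_+|_*^2+|G_-|_*^2$, so $\|f\|^2\le2M\|g\|^2$.

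If $d$ is even, the norm $|\cdot|_*$ is not local, and the two halves of the
projection interact. (A similar difference between odd and even dimensions is
known for exterior energy estimates \cite{CKS}.) We control this interaction by
using the corners of $Q$.

The function $\sigma$ vanishes only on the finite symmetric set $\Theta$ of
directions $(v-v')/|v-v'|$, where $v,v'$ are vertices with $|v-v'|=\diam Q$. For
$\theta\notin\Theta$ the supports of $E_+$ and $E_-$ are at a positive distance.
Away from the origin, the inverse Fourier transform of $|\lambda|^{d-1}$ is a
constant multiple of $|p|^{-d}$. Expanding
$|E_+-E_-|_*^2=|G_--G_+|_*^2$, we therefore get
\[
|E_+|_*^2+|E_-|_*^2\le|G_--G_+|_*^2+C\,I(\theta),\qquad
I(\theta)=\iint\frac{|E_+(p)|\,|E_-(p')|}{|p-p'|^d}\,dp\,dp' .
\]
Integrate in $\theta$, and use $\|f\|^2\le2\|G\|_*^2+2\|E\|_*^2$ together with
Lemma~\ref{L:G}. This gives
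\begin{equation}
\|f\|^2\le6M\|g\|^2+C\int_{S^{d-1}}I(\theta)\,d\theta. \label{E:reduce}
\end{equation}

\emph{Directions near $\Theta$.} Let $\theta_0=(v-v')/|v-v'|\in\Theta$. Since
$\overline Q$ lies in the closed ball of radius $|v-v'|$ centered at $v'$, we have
$(v-x)\cdot\theta_0>0$ for every vertex $x\ne v$. So there is $\beta>0$ such that,
for all $\theta$ near $\theta_0$,
\[
(v-x)\cdot\theta\ge\beta|v-x|
\]
at all vertices $x$. By concavity this holds for all $x\in\overline Q$. Hence the
section of $Q$ by the plane $x\cdot\theta=h(\theta)-r$ lies within distance
$r/\beta$ of $v$, and its area is at most $Cr^{d-1}$. The same is true for
$-\theta$. Applying the Cauchy--Schwarz inequality to the integral that defines
$E$, we find for $r>0$
\[
|E_\pm(p_0\mp\sigma\mp r)|\le Cr^{(d-1)/2}\alpha_\pm(r).
\]
Here $\alpha_\pm(r)$ is the $L^2$ norm of $u(T)\pm\theta\cdot q(T)$ over the
corresponding section. By (\ref{E:energy}), $\int\alpha_\pm^2\,dr\le2\|f\|^2$.
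Since $(rr')^{(d-1)/2}\le(r+r')^{d-1}$, Hilbert's inequality yields
\[
I(\theta)\le C\int_0^\infty\!\!\int_0^\infty
\frac{\alpha_+(r)\,\alpha_-(r')}{r+r'}\,dr\,dr'\le C\|f\|^2 .
\]
This holds in a fixed neighborhood $U_0$ of $\Theta$, with $C$ depending only on
$Q$.

\emph{Other directions.} Let $U\subset U_0$ be an open neighborhood of $\Theta$.
Outside $U$ we have $\sigma\ge\sigma_U>0$. The supports of $E_\pm$ are disjoint, so
$|E_+|+|E_-|=|G_+-G_-|$ by (\ref{E:two}). Also
$\|G_\pm\|_{L^1}\le\|g\|_{L^1}\le C\|g\|$. Hence
$I(\theta)\le C\sigma_U^{-d}\|g\|^2$ outside $U$.

Substituting both bounds into (\ref{E:reduce}), we obtain
\[
\|f\|^2\le C|U|\,\|f\|^2+C_U\|g\|^2,
\]
with $C$ independent of $U$. Since $\Theta$ is finite, we can choose $U$ with
$C|U|\le1/2$. Thus $\|f\|\le C\|g\|$ for even $d$ as well.

\subsection{Can the time be shortened?}

Let $Q$ be convex and $T<T_*$. We use the classical argument with waves
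concentrated along a ray \cite{Ral,BLR}. Choose $x_0$, a unit vector $\theta$ and
$\delta>0$ so that the closed balls of radius $\delta$ centered at
$x_0+t\theta$, $|t|\le T$, lie in $Q$. Let $b\ne0$ be smooth and supported in the
ball centered at $x_0$. With $\Box=\partial_t^2-\Delta$, define
$a_0=b(x-t\theta)$ and
\[
2i(\partial_t+\theta\cdot\nabla)a_{m+1}=\Box a_m,\qquad a_{m+1}|_{t=0}=0 .
\]
Each $a_m(t,\cdot)$ is supported in the ball centered at $x_0+t\theta$. The
function $v=e^{i\lambda(x\cdot\theta-t)}\sum_{m=0}^n\lambda^{-m}a_m$ satisfies
$|\Box v|=\lambda^{-n}|\Box a_n|$.

The even part $V=\frac12(v(t)+v(-t))$ vanishes near $\partial Q$ for $|t|\le T$.
Its initial data are $f_\lambda=e^{i\lambda x\cdot\theta}b$ and $0$. Let $u$ solve
(\ref{E:wave}) with $f=f_\lambda$, and let $g_\lambda$ be its data. The energy
estimate gives $\|u(t)-V(t)\|_{H^1}=O(\lambda^{-n})$ for $|t|\le T$. By the trace
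theorem, $\|g_\lambda\|=O(\lambda^{-n})$ for every $n$. On the other hand,
$\|f_\lambda\|=\|b\|$ and $\|f_\lambda\|_{H^s}=O(\lambda^s)$.

For the rectangular cavity, perform this construction in the doubled box. Choose
$x_0$ off the planes of symmetry and $\delta$ so small that the support of $b$
does not meet them. Then add the $2^d$ reflections of $u$. The reflected initial
pressures have disjoint supports, so the same estimates hold in $\Omega$.
Together with Section~\ref{S:critical}, this proves

\begin{theorem}\label{T:sharp}
Let $d\ge2$. Consider either a rectangular cavity observed on $d$ adjacent faces,
with $T_0=D$, or a convex polytope $Q$ observed on its whole boundary, with
$T_0=\frac12\diam Q$.
\begin{enumerate}
\item If $T\ge T_0$, there is a constant $C$ such that $\|f\|\le C\|g\|$ for all
$f\in H^1$.
\item If $T<T_0$, then for no $s\ge0$, $\alpha\in(0,1]$ and $C$ does the estimate
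$\|f\|\le C\|g\|^\alpha\|f\|_{H^s}^{1-\alpha}$ hold for all $f\in C_0^\infty$.
\end{enumerate}
\end{theorem}

For the unit cube the shortest time is thus $\sqrt3$ with three adjacent faces
and $\sqrt3/2$ with six. This agrees with the simulations in \cite{KHC}, which
succeeded with $T=2$ and $T=1$, respectively.

\subsection{The critical time in a disk}

The first part of Theorem~\ref{T:sharp} does not extend to all convex cavities.
We adapt the classical example of the frequencies $k-1/4$ from the theory of
nonharmonic Fourier series \cite{Ing,Lev}. Let $Q$ be the unit disk, with polar
angle $\phi$, and let $T=T_*=1$. The positive zeros of $J_1'$ are
$\omega_k=\pi(k-1/4)+O(1/k)$, $k\ge1$. The Neumann eigenfunctions
$\psi_k=J_1(\omega_k|x|)\cos\phi/J_1(\omega_k)$ are orthogonal, and
$\|\psi_k\|^2=\frac\pi2(1-\omega_k^{-2})$.

Let $b_k\sim(\pi k)^{-1/2}$ be the Taylor coefficients of $(1-z)^{-1/2}$. For
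$1/2\le r<1$ take $f=\sum_{k\ge1}(-r)^kb_k\psi_k$. Then $\|f\|\to\infty$ as
$r\to1$. Since $\sum b_k/k<\infty$, the data at time $t=1-s$ are
\[
g=\cos\phi\,\operatorname{Re}\big[e^{i\pi(1-s)/4}F_r(s)\big]+O(1),\qquad
F_r(s)=(1-re^{i\pi s})^{-1/2},
\]
uniformly in $r$. For $r=1$ the real part above equals
$(\frac12\sin\frac{\pi s}2)^{1/2}$, which is bounded. Moreover,
$|F_r|\le C(1-r)^{-1/2}$ for $s\le1-r$, and $|F_r-F_1|\le C(1-r)s^{-3/2}$ for
$s>1-r$. So $\|g\|$ stays bounded as $r\to1$. In the disk, formula
(\ref{E:formula}) is therefore exact at $T=T_*$, but the problem is not Lipschitz
stable in $L^2$ at that time. We do not determine which other curved cavities are
stable at the critical time.

\section{Numerical implementation}\label{S:num}

The operator (\ref{E:L}) can be evaluated by fast transforms. Keep the origin at
the center of the doubled box. Let $\gamma_j$ be the Fourier transform $\gamma_F$
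of the evenly extended data on its face $x_j=L_j$, and let $\theta^{(j)}$ be
$\theta$ without its $j$th component. Combining opposite faces in (\ref{E:Ghat}),
we get
\begin{equation}
\hat G(\lambda,\theta)=-2i\sum_{j=1}^d\theta_j\sin(\lambda\theta_jL_j)\,
\gamma_j(\lambda,\lambda\theta^{(j)}). \label{E:impl}
\end{equation}
For an image with $N^d$ points, use $\mathcal O(N^{d-1})$ directions and
$\mathcal O(N)$ values of $\lambda$, and proceed as follows.
\begin{enumerate}
\item Evaluate each $\gamma_j$ at the points $(\lambda,\lambda\theta^{(j)})$ by a
nonequispaced FFT \cite{DR}, and form (\ref{E:impl}).
\item For each $\theta$, find $G(p,\theta)$ by an inverse FFT in $\lambda$.
Replace it by $G(|p|,\theta)$ and transform back.
\item The result is the Fourier transform of the image on a polar grid. Invert it
by one more nonequispaced FFT.
\end{enumerate}
For a fixed accuracy of the nonequispaced transforms, each step takes
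$\mathcal O(N^d\log N)$ operations. The whole reconstruction thus has the same
asymptotic cost as one iteration of the algorithm in \cite{KHC}. Our theorems
concern the continuous problem; we have neither analyzed the discretization error
nor run simulations.

\begin{thebibliography}{99}

\bibitem{AM} S. Acosta and C. Montalto, Multiwave imaging in an enclosure with
variable wave speed, \emph{Inverse Problems} 31 (2015), 065009.

\bibitem{ABJK} H. Ammari, E. Bossy, V. Jugnon and H. Kang, Mathematical modeling
in photoacoustic imaging of small absorbers, \emph{SIAM Review} 52 (2010),
677--695.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for
the observation, control, and stabilization of waves from the boundary,
\emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{CO} O. Chervova and L. Oksanen, Time reversal method with stabilizing
boundary conditions for photoacoustic tomography, arXiv:1605.07817.

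\bibitem{CKS} R. C\^ote, C. Kenig and W. Schlag, Energy partition for the linear
radial wave equation, \emph{Math. Ann.} 358 (2014), 573--607.

\bibitem{DK} N. Do and L. Kunyansky, Theoretically exact photoacoustic
reconstruction from spatially and temporally reduced data, \emph{Inverse
Problems} 34 (2018), 094004.

\bibitem{DR} A. Dutt and V. Rokhlin, Fast Fourier transforms for nonequispaced
data, \emph{SIAM J. Sci. Comput.} 14 (1993), 1368--1393.

\bibitem{HK} B. Holman and L. Kunyansky, Gradual time reversal in thermo- and
photo-acoustic tomography within a resonant cavity, \emph{Inverse Problems} 31
(2015), 035008.

\bibitem{Ing} A. E. Ingham, Some trigonometrical inequalities with applications
to the theory of series, \emph{Math. Z.} 41 (1936), 367--379.

\bibitem{Kom} V. Komornik, \emph{Exact Controllability and Stabilization: The
Multiplier Method}, Masson and Wiley, 1994.

\bibitem{KK} P. Kuchment and L. Kunyansky, Half-time range description for the
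free space wave operator and the spherical means transform, arXiv:2410.14999.

\bibitem{Kun} L. Kunyansky, Inversion of the spherical means transform in
corner-like domains by reduction to the classical Radon transform,
arXiv:1502.02640.

\bibitem{KHC} L. Kunyansky, B. Holman and B. T. Cox, Photoacoustic tomography in
a rectangular reflecting cavity, \emph{Inverse Problems} 29 (2013), 125010;
arXiv:1308.1421.

\bibitem{Lev} N. Levinson, \emph{Gap and Density Theorems}, American Mathematical
Society, 1940.

\bibitem{Meh} M. Mehrenberger, An Ingham type proof for the boundary
observability of a $N-d$ wave equation, \emph{C. R. Math. Acad. Sci. Paris} 347
(2009), 63--68.

\bibitem{MS} S. Moon and I. Seo, Explicit inversion for variable-speed wave
equations on bounded domains, arXiv:2308.06968.

\bibitem{NK} L. V. Nguyen and L. Kunyansky, A dissipative time reversal technique
for photo-acoustic tomography in a cavity, arXiv:1507.01324.

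\bibitem{Ral} J. Ralston, Solutions of the wave equation with localized energy,
\emph{Comm. Pure Appl. Math.} 22 (1969), 807--823.

\bibitem{SY} P. Stefanov and Y. Yang, Multiwave tomography in a closed domain:
averaged sharp time reversal, arXiv:1412.8262.

\end{thebibliography}

\end{document}
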